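\documentclass[letterpaper, 11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PN}{\mathbf{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ft}{\widehat}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of almost sure well-posedness of NLS]
{A short proof of almost sure local well-posedness\\ for the cubic NLS on $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'enyi, Oh, and Pocovnicu proved that the cubic nonlinear Schr\"odinger
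equation on $\R^4$ is almost surely locally well-posed for the Wiener
randomization of any function in $H^s$, $\frac35<s<1$. We give a short,
self-contained proof of their theorem, valid for $s>\frac12$. By Bernstein's
inequality, the random linear solution gains almost half a derivative in
$L^\infty_xL^2_t$. One H\"older estimate then places the whole nonlinearity in
$L^1_tH^\sigma_x$ with $\sigma>1$. No Bourgain spaces, bilinear Strichartz
estimates, directional norms, or case analysis are needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
This note concerns the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_t u+\Delta u=\pm|u|^2u,\qquad (t,x)\in\R\times\R^4.
\end{equation}
Its scaling-critical space is $\dot H^1(\R^4)$. The Cauchy problem is locally
well-posed in $H^s$ for $s\ge1$ \cite{CW} and ill-posed for $s<1$ \cite{CCT}.
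Since the work of Bourgain \cite{Bo96} and Burq-Tzvetkov \cite{BT}, it has been
known that random data can behave better than such thresholds suggest. For
\eqref{NLS}, B\'enyi-Oh-Pocovnicu \cite{BOP1} showed that the Wiener
randomization of a function in $H^s$, $\frac35<s<1$, almost surely generates a
local solution whose nonlinear part lies in $H^\sigma$ for some $\sigma>1$.
Their proof combines $X^{s,b}$-spaces, duality, and the bilinear Strichartz
estimate of \cite{Bo98,OT}, and treats thirteen frequency configurations
separately. A version in the $U^p$- and $V^p$-spaces appears in \cite{BOP2}.

Later work reached rougher data. Dodson-L\"uhrmann-Mendelson \cite{DLM} obtained
$s>\frac13$, with the nonlinear part in $\dot H^1$, by using the directional
local smoothing and maximal function spaces of Ionescu-Kenig \cite{IK} and
inhomogeneous estimates in those spaces. Casteras-F\"oldes-Uraltsev extended
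this approach in \cite{CFU1}, and reached $s>\frac14$ in \cite{CFU2} through a
higher order expansion. Pocovnicu-Wang \cite{PW} gave a short construction based
on the dispersive estimate, but it controls the nonlinear part in a Lebesgue
space and does not give its Sobolev regularity.

Our aim is to prove the full theorem of \cite{BOP1} by elementary means. Apart
from textbook inequalities, the only input is the dispersive estimate for
$S(t)=e^{it\Delta}$,
\begin{equation}\label{disp}
\|S(t)f\|_{L^p(\R^4)}\les|t|^{-2+\frac4p}\|f\|_{L^{p'}(\R^4)},
\qquad 2\le p\le\infty,
\end{equation}
which follows from the formula for the kernel and interpolation with $L^2$.

\subsection{Function spaces}
We use the Fourier transform $\ft f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, so
that $S(t)$ has symbol $e^{-4\pi^2it|\xi|^2}$. The letter $N$ always ranges over
$\{1,2,4,\dots\}$. Let $\PN_1$ be the sharp frequency projection to
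$\{|\xi|\le1\}$, and $\PN_N$, $N\ge2$, that to $\{\frac N2<|\xi|\le N\}$. For
$\sigma>0$, the Besov space $B^\sigma=B^\sigma_{2,1}(\R^4)$ is the Banach space
with norm
\[
\|f\|_{B^\sigma}=\sum_NN^\sigma\|\PN_Nf\|_{L^2}.
\]
It embeds in $H^\sigma$. In a mixed norm, the norm written on the right is taken
first. A subscript $T$ restricts time to $[-T,T]$; for example,
\[
\|u\|_{L^\infty_xL^2_T}=\sup_{x\in\R^4}\Big(\int_{-T}^T|u(t,x)|^2dt\Big)^{\frac12}.
\]
The random linear solution will be measured in the norm
\begin{equation}\label{Z}
\|z\|_{Z^\sigma}=\sum_N\Big(N^\sigma\|\PN_Nz\|_{L^\infty_xL^2_t}
+\|\PN_Nz\|_{L^2_xL^\infty_t}+\|\PN_Nz\|_{L^\infty_{t,x}}\Big),
\end{equation}
where $t$ ranges over $[-1,1]$.

\subsection{The Wiener randomization}
We work in the setting of \cite{BOP1}; see also \cite{ZF,LM}. Fix
$\psi\in\mathcal S(\R^4)$ supported in $[-1,1]^4$ with
$\sum_{n\in\Z^4}\psi(\xi-n)=1$. Let $g_n$, $n\in\Z^4$, be independent mean-zero
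complex random variables on $(\Omega,\F,P)$, each with independent real and
imaginary parts. Assume that for some $c_0>0$,
\begin{equation}\label{subG}
\E\,e^{\lambda\operatorname{Re}g_n}\le e^{c_0\lambda^2},\qquad
\E\,e^{\lambda\operatorname{Im}g_n}\le e^{c_0\lambda^2}
\qquad(\lambda\in\R,\ n\in\Z^4).
\end{equation}
The \emph{Wiener randomization} of $\phi\in H^s(\R^4)$ is
\begin{equation}\label{rand}
\phi^\omega=\sum_{n\in\Z^4}g_n(\omega)\,\psi(D-n)\phi.
\end{equation}
The $g_n$ are orthogonal and bounded in $L^2(\Omega)$, and
$\sum_n|\psi(\xi-n)|^2\les1$. Hence the series converges in $L^2(\Omega;H^s)$,
and $\phi^\omega\in H^s$ almost surely.

\subsection{Main results}
From now on we fix
\begin{equation}\label{param}
\tfrac12<s<1,\qquad 1<\sigma<s+\tfrac12,\qquad \gamma=\tfrac{\sigma-1}2.
\end{equation}
Constants may depend on $s$, $\sigma$, $\psi$, and $c_0$, but not on $\phi$,
$N$, or $T$. Randomness enters only through the following estimate, which is
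proved in Section \ref{SEC:2}.

\begin{proposition}[Smoothing for the random linear solution]\label{PROP:Z}
There are $C,c>0$ such that, for all $\phi\in H^s(\R^4)$ and $\lambda>0$,
\[
P\big(\|S(t)\phi^\omega\|_{Z^\sigma}>\lambda\big)
\le C\exp\big(-c\lambda^2\|\phi\|_{H^s}^{-2}\big).
\]
\end{proposition}

The next statement contains the main theorem of \cite{BOP1}, which is the case
$s>\frac35$ with $\sigma$ close to $1$.

\begin{theorem}\label{THM:1}
Assume \eqref{subG} and \eqref{param}. There are $C,c>0$ such that, for every
$\phi\in H^s(\R^4)$ and $0<T\le1$, there is an event $\Omega_T\subset\Omega$
for which the following hold.
\begin{itemize}
\item[\textup{(i)}]
$P(\Omega\setminus\Omega_T)\le C\exp\Big(-\dfrac{c}{T^\gamma\|\phi\|_{H^s}^2}\Big)$.
\item[\textup{(ii)}]
For $\omega\in\Omega_T$, equation \eqref{NLS}, with either sign, has exactly one
solution with $u|_{t=0}=\phi^\omega$ in
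\[
S(t)\phi^\omega+C([-T,T];H^\sigma(\R^4))\subset C([-T,T];H^s(\R^4)).
\]
\end{itemize}
In particular, a local solution exists almost surely.
\end{theorem}

The proof is given in Section \ref{SEC:3}. Write $u=z+v$ with
$z=S(t)\phi^\omega$. The difficulty is that $\sigma$ derivatives may fall on
$z$, which has only $s$ of them. We resolve it with two instances of H\"older's
inequality, which differ by an exchange of $t$ and $x$:
\begin{equation}\label{Holder}
\|fg\|_{L^2_{T}L^2_x}\le\|f\|_{L^\infty_TL^2_x}\|g\|_{L^2_TL^\infty_x},
\qquad
\|fg\|_{L^2_{T}L^2_x}\le\|f\|_{L^\infty_xL^2_T}\|g\|_{L^2_xL^\infty_T}.
\end{equation}
Here $f$ is the factor of highest frequency. The part of $f$ coming from $v$ has
$\sigma$ derivatives in $L^\infty_TL^2_x$, and the part coming from $z$ has
$\sigma$ derivatives in $L^\infty_xL^2_T$. For $v$, each of the two norms of $g$
costs one derivative, which is affordable because $\sigma>1$. Placing the third
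factor in $L^2_TL^\infty_x$ puts the nonlinearity in $L^1_TH^\sigma$. Thus no
smoothing is required of the Duhamel integral.

\begin{remark}
The pairing of a smoothing norm with a maximal function norm, and the proof of
smoothing by Plancherel's theorem in time, go back to Kenig-Ponce-Vega
\cite{KPV1,KPV2}. The closest earlier work is \cite{DLM}, where this pairing was
brought to the present problem in directional form, and where it was shown that
the maximal estimate on a unit frequency cube costs only half a derivative.
Lemma \ref{LEM:cube} is a non-directional relative of the unit-scale estimates
in \cite{DLM,CFU2}. In three dimensions, Shen-Soffer-Wu \cite{SSW} moved half a
derivative without duality by means of the bilinear Strichartz estimate.

The simplification here comes from using the plain norms $L^p_xL^q_t$. For
general data on $\R^4$, scaling shows that $L^\infty_xL^2_t$ loses a derivative.
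For randomized data it gains almost half of one, and this gain is all that the
theorem requires.
\end{remark}

\begin{remark}
The contribution of this note is the proof. Our argument stops at $s>\frac12$
and does not recover the thresholds of \cite{DLM,CFU1,CFU2}. Uniqueness in
Theorem \ref{THM:1} holds in the whole stated class, while the fixed point
argument of \cite{BOP1} gives it in a ball of $X^{\sigma,b}$. Uniqueness in this
stronger sense is also proved in \cite{CFU2}.
\end{remark}

\section{Probabilistic space-time estimates}\label{SEC:2}

We start with the standard form of Khintchine's inequality (cf.\ \cite{BT}).

\begin{lemma}\label{LEM:Kh}
For $\rho\ge2$ and finitely many $a_n\in\mathbb C$, we have
$\|\sum_na_ng_n\|_{L^\rho(\Omega)}\les\sqrt\rho\,\|a_n\|_{\ell^2_n}$.
\end{lemma}

\begin{proof}
By taking real and imaginary parts, we may assume that $a_n$ and $g_n$ are real.
Normalize $\|a_n\|_{\ell^2_n}=1$ and let $X=\sum_na_ng_n$. Since
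$y^\rho\le e^{\rho y}$ for $y\ge0$, independence and \eqref{subG} give
\[
\E\big(|X|/\sqrt\rho\,\big)^\rho
\le\E\,e^{\sqrt\rho X}+\E\,e^{-\sqrt\rho X}\le2e^{c_0\rho}.\qedhere
\]
\end{proof}

We need two forms of Bernstein's inequality. First, let $g\in L^2(\R^d)$, and
suppose that $\ft g$ vanishes outside a set of measure $A$. Then
$\|g\|_{L^\infty}\le\|\ft g\|_{L^1}\le A^{1/2}\|g\|_{L^2}$, and hence
\begin{equation}\label{B1}
\|g\|_{L^p}\le A^{\frac12-\frac1p}\|g\|_{L^2},\qquad2\le p\le\infty.
\end{equation}
Second, suppose that $G\in L^2(\R\times\R^4)$ has space-time Fourier support in
$\{|\tau|\le8N^2,\ |\xi|\le N\}$. Then $G$ equals its convolution with
$N^6k(N^2t,Nx)$ for a fixed Schwartz function $k$. Young's inequality, in $t$
and then in $x$, gives
\begin{equation}\label{B2}
\|G\|_{L^p_xL^q_t}\les
N^{4(\frac1{p_0}-\frac1p)+2(\frac1{q_0}-\frac1q)}\|G\|_{L^{p_0}_xL^{q_0}_t}
\end{equation}
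for $2\le p_0\le p\le\infty$ and $2\le q_0\le q\le\infty$.

To apply these to linear solutions, fix $\eta\in\mathcal S(\R)$ with $\ft\eta$
supported in $[-1,1]$ and $|\eta|\ge1$ on $[-1,1]$, and set
\[
Wf(t,x)=\eta(t)\,S(t)f(x).
\]
Then $|S(t)f|\le|Wf|$ for $|t|\le1$, and
$\|Wf\|_{L^2_{t,x}}=\|\eta\|_{L^2}\|f\|_{L^2}$. The space-time Fourier transform
of $Wf$ is
\begin{equation}\label{FT}
\ft\eta(\tau+2\pi|\xi|^2)\,\ft f(\xi).
\end{equation}
In particular, \eqref{B2} applies to $Wf$ when $\ft f$ is supported in
$\{|\xi|\le N\}$.

\begin{lemma}\label{LEM:cube}
Let $f=\PN_Nf\in L^2(\R^4)$ have Fourier support in $Q=n+[-1,1]^4$, $n\in\Z^4$.
Then, uniformly in $n$,
\[
\|Wf\|_{L^p_xL^q_t}\les N^{\frac1p-\frac1q}\|f\|_{L^2},\qquad2\le p,q\le\infty.
\]
\end{lemma}

\begin{proof}
Assume $f\ne0$. The function \eqref{FT} is supported in
\[
E=\big\{(\tau,\xi):\ \xi\in Q,\ |\tau+2\pi|\xi|^2|\le1\big\}.
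\]
We claim that the projection of $E$ to the $\tau$-axis has length $O(N)$, and
that each section of $E$ with $\tau$ fixed has measure $O(N^{-1})$. The first
claim holds because $|\xi|^2$ varies by $O(N)$ on $Q$. The second is trivial for
$N<16$. If $N\ge16$, then $|n|\ge\frac N2-2$, so for some $j$ we have
$|\xi_j|\ge\frac N4-2\ge\frac N8$ throughout $Q$. On each segment in $Q$ parallel
to the $\xi_j$-axis, $|\xi|^2$ is therefore monotone, with slope at least
$\frac N4$ in absolute value. Such a segment meets the section in length
$O(N^{-1})$, and Fubini's theorem proves the claim.

Let $\F_t$ be the Fourier transform in time. We use \eqref{B1} in $t$,
Plancherel's theorem, Minkowski's inequality, and \eqref{B1} in $x$, in this
order:
\begin{align*}
\|Wf\|_{L^p_xL^q_t}
&\les N^{\frac12-\frac1q}\|\F_tWf\|_{L^p_xL^2_\tau}
\le N^{\frac12-\frac1q}\|\F_tWf\|_{L^2_\tau L^p_x}\\
&\les N^{\frac12-\frac1q}N^{\frac1p-\frac12}\|\F_tWf\|_{L^2_\tau L^2_x}
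\les N^{\frac1p-\frac1q}\|f\|_{L^2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:Z}]
Fix $2\le r<\infty$ so large that $\sigma-\frac12+\frac6r<s$, and let $\rho\ge r$.
Given $2\le p,q\le\infty$, put $p_0=\min(p,r)$ and $q_0=\min(q,r)$. With
$f_n=\PN_N\psi(D-n)\phi$, we have the finite sum
$W\PN_N\phi^\omega=\sum_ng_nWf_n$. Minkowski's inequality, Lemma \ref{LEM:Kh},
Minkowski's inequality again, and Lemma \ref{LEM:cube} yield
\begin{align*}
\|W\PN_N\phi^\omega\|_{L^\rho_\omega L^{p_0}_xL^{q_0}_t}
&\les\sqrt\rho\,\|Wf_n\|_{L^{p_0}_xL^{q_0}_t\ell^2_n}
\le\sqrt\rho\,\|Wf_n\|_{\ell^2_nL^{p_0}_xL^{q_0}_t}\\
&\les\sqrt\rho\,N^{\frac1{p_0}-\frac1{q_0}}\|\PN_N\phi\|_{L^2}.
\end{align*}
Both $\frac1{p_0}-\frac1p$ and $\frac1{q_0}-\frac1q$ lie in $[0,\frac1r]$, so
\eqref{B2} gives
\[
\|W\PN_N\phi^\omega\|_{L^\rho_\omega L^p_xL^q_t}
\les\sqrt\rho\,N^{\frac1p-\frac1q+\frac6r-s}\|\phi\|_{H^s}.
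\]
Take $(p,q)=(\infty,2)$, $(2,\infty)$, and $(\infty,\infty)$. Since
$\sigma-\frac12>\frac12$, each of the three terms in \eqref{Z}, with
$z=S(t)\phi^\omega$, has $L^\rho(\Omega)$-norm
$\les\sqrt\rho\,N^{\sigma-\frac12+\frac6r-s}\|\phi\|_{H^s}$. The exponent of $N$
is negative, and summation gives
\[
\big\|\|z\|_{Z^\sigma}\big\|_{L^\rho(\Omega)}\le C_0\sqrt\rho\,\|\phi\|_{H^s},
\qquad\rho\ge r.
\]
Now let $\rho=\lambda^2/(eC_0\|\phi\|_{H^s})^2$. If $\rho\ge r$, Markov's
inequality gives $P(\|z\|_{Z^\sigma}>\lambda)\le e^{-\rho}$. Hence this
probability is at most $e^{r-\rho}$ for every $\lambda>0$.
\end{proof}

\section{Almost sure local well-posedness}\label{SEC:3}

Let $0<T\le1$, and let $z\in C([-1,1];L^2)$ satisfy $\|z\|_{Z^\sigma}<\infty$.
Write $\N(u)=|u|^2u$ and
\[
\I F(t)=-i\int_0^tS(t-t')F(t')\,dt'.
\]
When $z=S(t)\phi^\omega$, the Duhamel formulation of \eqref{NLS} for $u=z+v$ is
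\begin{equation}\label{Duh}
v=\pm\I\N(z+v).
\end{equation}
This makes sense for every $v\in C([-T,T];H^\sigma)$. Indeed,
$z\in L^\infty_T(L^2_x\cap L^\infty_x)$, so $z+v\in L^\infty_TL^4_x$ and
$\N(z+v)\in L^\infty_TL^{4/3}_x\subset L^\infty_TH^{-1}$.

We take the nonlinearity as the unknown. That is, we look for a fixed point of
\[
\Gamma F=\pm\N(z+\I F)
\]
in the Banach space $L^1_TB^\sigma$, whose norm we abbreviate to $\|\cdot\|$.

\begin{proposition}\label{PROP:LWP}
There is $C_1>0$, independent of $z$ and $T$, such that
\begin{align*}
\|\Gamma F\|&\le C_1T^\gamma\big(\|z\|_{Z^\sigma}+\|F\|\big)^3,\\
\|\Gamma F_1-\Gamma F_2\|
&\le C_1T^\gamma\big(\|z\|_{Z^\sigma}+\|F_1\|+\|F_2\|\big)^2\|F_1-F_2\|.
\end{align*}
\end{proposition}

We deduce the theorem now and prove the proposition afterwards.

\begin{proof}[Proof of Theorem \ref{THM:1}]
Let $z=S(t)\phi^\omega$ and $R=(18C_1T^\gamma)^{-1/2}$, and define
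\[
\Omega_T=\big\{\omega:\ \phi^\omega\in H^s,\ \|z\|_{Z^\sigma}\le R\big\}.
\]
Proposition \ref{PROP:Z} gives (i). Fix $\omega\in\Omega_T$. By Proposition
\ref{PROP:LWP}, $\Gamma$ maps the ball $\{\|F\|\le R\}$ into itself with
Lipschitz constant at most $\frac12$. Its fixed point $F$ lies in
$L^1_TH^\sigma$, so $v=\I F$ belongs to $C([-T,T];H^\sigma)$ and solves
\eqref{Duh}.

For uniqueness we use the dispersive estimate in the standard way
(cf.\ \cite{Kato,PW}). Let $v_1,v_2\in C([-T,T];H^\sigma)$ solve \eqref{Duh}, and
put $w=v_1-v_2$, $p=\frac4\sigma$, and $m=\frac4{2-\sigma}$. Then $2<p<4<m$ and
$\frac1{p'}=\frac1p+\frac2m$. By Sobolev's embedding,
$w\in C([-T,T];L^p)$ and $z+v_j\in L^\infty_TL^m_x$. Hence \eqref{disp} and
H\"older's inequality give, for $t\ge0$,
\[
\|w(t)\|_{L^p}\le M\int_0^t(t-t')^{\sigma-2}\|w(t')\|_{L^p}\,dt',
\]
with $M$ finite and independent of $t$. Choose $\delta>0$ with
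$M\delta^{\sigma-1}\le\frac{\sigma-1}2$. If $w=0$ on $[0,t_0]$, then the supremum
of $\|w(t)\|_{L^p}$ over $[t_0,t_0+\delta]\cap[0,T]$ is at most half of itself,
and so vanishes. Starting from $t_0=0$, we get $w=0$ on $[0,T]$. Negative times
are treated in the same way.
\end{proof}

For Proposition \ref{PROP:LWP}, we collect the norms in \eqref{Holder} into one.
Let
\[
\|f\|_Y=\inf_{f=f_1+f_2}\big(\|f_1\|_{L^\infty_TL^2_x}+\|f_2\|_{L^\infty_xL^2_T}\big),
\]
and for $u\in C([-T,T];L^2)$ define $\|u\|_X=\sum_N\|\PN_Nu\|_{X_N}$, where
\[
\|f\|_{X_N}=N^\sigma\|f\|_Y+\|f\|_{L^2_xL^\infty_T}+T^{-\gamma}\|f\|_{L^2_TL^\infty_x}.
\]

\begin{lemma}\label{LEM:lin}
We have $\|z\|_X\les\|z\|_{Z^\sigma}$ and $\|\I F\|_X\les\|F\|_{L^1_TB^\sigma}$.
\end{lemma}

\begin{proof}
The first bound follows from
$\|f\|_{L^2_TL^\infty_x}\le\sqrt{2T}\,\|f\|_{L^\infty_TL^\infty_x}$ and
$\gamma<\frac12$. For the second, let $f=\PN_Nf\in L^2$. We claim that
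\begin{equation}\label{free}
N^\sigma\|S(t)f\|_{L^\infty_TL^2_x}+\|S(t)f\|_{L^2_xL^\infty_T}
+T^{-\gamma}\|S(t)f\|_{L^2_TL^\infty_x}\les N^\sigma\|f\|_{L^2}.
\end{equation}
The first term equals $N^\sigma\|f\|_{L^2}$. By \eqref{B2}, the second is at most
\[
\|Wf\|_{L^2_xL^\infty_t}\les N\|Wf\|_{L^2_{t,x}}\les N\|f\|_{L^2}.
\]
For the third we use the usual $TT^*$ argument (cf.\ \cite{GV}). Fix a real
$\chi\in C_c^\infty(\R^4)$ equal to $1$ on the unit ball, and let
$Af=S(t)\chi(D/N)f$. By \eqref{disp} and the trivial bound on its kernel,
$S(t)\chi^2(D/N)$ maps $L^1$ to $L^\infty$ with norm $\les\min(N^4,t^{-2})$.
Young's inequality in time then gives
\[
\|AA^*\|_{L^2_TL^1_x\to L^2_TL^\infty_x}
\les\int_{-2T}^{2T}\min(N^4,t^{-2})\,dt
\les\min(TN^4,N^2)\le T^{2\gamma}N^{2+4\gamma}.
\]
Since $1+2\gamma=\sigma$, the norm of $A:L^2\to L^2_TL^\infty_x$ is
$\les T^\gamma N^\sigma$. This proves \eqref{free}.

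Finally, with $f_{t'}=S(-t')\PN_NF(t')$, we have the pointwise bound
\[
|\PN_N\I F(t,x)|\le\int_{-T}^T|S(t)f_{t'}(x)|\,dt'.
\]
Minkowski's inequality and \eqref{free} give
$\|\PN_N\I F\|_{X_N}\les N^\sigma\|\PN_NF\|_{L^1_TL^2_x}$. It remains to sum
in $N$.
\end{proof}

\begin{lemma}\label{LEM:tri}
For $u_1,u_2,u_3\in C([-T,T];L^2)$ with finite $X$-norms,
\[
\|u_1\overline{u_2}u_3\|_{L^1_TB^\sigma}\les T^\gamma\|u_1\|_X\|u_2\|_X\|u_3\|_X.
\]
\end{lemma}

\begin{proof}
Put $f_j=\PN_{N_j}u_j$ and $N_*=\max_jN_j$. The product $f_1\overline{f_2}f_3$
has spatial frequencies in $\{|\xi|\le3N_*\}$. Since $\sigma>0$, it follows that
\[
\|f_1\overline{f_2}f_3\|_{L^1_TB^\sigma}\les N_*^\sigma\|f_1f_2f_3\|_{L^1_TL^2_x}.
\]
The right-hand side is symmetric in the three factors, so we may assume
$N_*=N_1$. By H\"older's inequality, \eqref{Holder}, and $T\le1$,
\begin{align*}
N_1^\sigma\|f_1f_2f_3\|_{L^1_TL^2_x}
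&\le N_1^\sigma\|f_1f_2\|_{L^2_TL^2_x}\|f_3\|_{L^2_TL^\infty_x}\\
&\le N_1^\sigma\|f_1\|_Y
\big(\|f_2\|_{L^2_TL^\infty_x}+\|f_2\|_{L^2_xL^\infty_T}\big)
\|f_3\|_{L^2_TL^\infty_x}\\
&\le T^\gamma\|f_1\|_{X_{N_1}}\|f_2\|_{X_{N_2}}\|f_3\|_{X_{N_3}}.
\end{align*}
Now sum over $N_1,N_2,N_3$. The sum of the products is $u_1\overline{u_2}u_3$,
because each series $\sum_N\PN_Nu_j$ converges absolutely in $L^2_xL^\infty_T$,
and hence absolutely almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:LWP}]
By Lemma \ref{LEM:lin}, $\|z+\I F\|_X\les\|z\|_{Z^\sigma}+\|F\|$, so Lemma
\ref{LEM:tri} gives the first estimate. For the second, let $u_j=z+\I F_j$ and
$w=u_1-u_2=\I(F_1-F_2)$, and apply the same two lemmas to each term of
\[
\N(u_1)-\N(u_2)=w\,\overline{u_1}\,u_1+u_2\,\overline w\,u_1+u_2\,\overline{u_2}\,w.
\qedhere
\]
\end{proof}

\end{document}
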